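# Maximal amplification of asymmetry in the collisions of double channel solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two identical symmetric solitons of norm $N$ collide in a pair of linearly coupled channels. Using the full Bogoliubov equation, we determine how strongly the collision can amplify small oscillations of the population imbalance. The supremum $\mathcal R(N)$ of the amplification over all velocities and phases is finite and greater than one for every $N$ below the single soliton critical norm $N_{cr}$. The onset observed numerically near $N_{cr}/2$ is therefore a crossover. The singularity lies at $N_{cr}$, where we prove that $\mathcal R(N)\sim\exp\big(C_*/\sqrt{1-N/N_{cr}}\big)$, with $C_*\approx2.087$ given in closed form. We also identify the optimal collisions and find the limiting laws for fast and slow ones.

## I. Introduction

The nonlinear directional coupler [1,2] is a standard setting for spontaneous symmetry breaking, in optical fibers and in condensates. Its symmetric soliton loses stability at an exactly known norm $N_{cr}$ [3], where asymmetric solitons branch off [4]. Theory and experiments are reviewed in [5]. Collisions in couplers have been studied by variational and numerical methods [6–8].

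Hung, Ziń, Infeld and Trippenbach [9] asked whether a collision of two stable symmetric solitons can amplify a small asymmetry. Their numerical and variational calculations showed that it can, that the effect depends strongly on the phases, and that at fixed velocity it has an apparent threshold near $N_{cr}/2$. We know of no earlier proof of a bound or an asymptotic law for this amplification.

Here we obtain both. The largest amplification comes from slow collisions in which the solitons never overlap. One soliton borrows particles from the other and is supercritical for a long but finite time. The exchange itself is familiar from soliton interaction theory [10,11] and from condensate simulations [12]. Our estimates use a localized energy of the type introduced for multi-solitons by Martel, Merle and Tsai [13].

Section II sets up the model and Sec. III describes the asymmetry mode of one soliton. In Sec. IV we reduce the collision to two oscillators with controlled errors and prove the main results, Theorems 1 and 2. We finish with a comparison with the variational approximation.

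## II. The model

The reduced equations of [9] are
$$i\partial_t\psi_{1,2}=-\tfrac12\partial_x^2\psi_{1,2}-|\psi_{1,2}|^2\psi_{1,2}-\psi_{2,1}.\tag{1}$$
A symmetric soliton of total norm $N$ has amplitude $N/4$. We measure $\psi$, $x$ and $t$ in units of $N/4$, $4/N$ and $16/N^2$. The coupling becomes $\sigma/2$, with $\sigma=32/N^2$, and a velocity $v$ corresponds to $Nv/4$ in Eq. (1).

Put $\psi_{1,2}=e^{i\sigma t/2}(q\pm w)$. To first order in $w$, the field $q$ solves $iq_t+\frac12q_{xx}+|q|^2q=0$, and $w$ solves the Bogoliubov equation
$$iw_t=Hw,\qquad H=-\tfrac12\partial_x^2+\sigma-P_q,\qquad P_qw=2|q|^2w+q^2\bar w.\tag{2}$$
We write $\langle u,u'\rangle=\mathrm{Re}\int u\bar u'\,dx$, $\Omega(u,u')=\langle iu,u'\rangle$ and $\mathcal L=\partial_t+iH$. Since $H$ is symmetric,
$$\tfrac{d}{dt}\Omega(u,u')=\Omega(\mathcal Lu,u')+\Omega(u,\mathcal Lu').\tag{3}$$
For two unit solitons, the asymmetry parameter of [9] is $z=\frac12\langle q,w\rangle$.

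Below, $\|\cdot\|$ is the $H^1$ norm and $\|\cdot\|_2$ the $L^2$ norm. Unless stated otherwise, constants are uniform in time, in the phases, and for $\sigma$ in compact subsets of $[3/2,\infty)$.

## III. One soliton solutions

Let $Q_\eta=\eta\,\mathrm{sech}\,\eta x$ and $Q=Q_1$. In the frame of a soliton of amplitude $\eta$, Eq. (2) for $w=u+iy$ reads $u_t=By$, $y_t=-Au$, where
$$B=-\tfrac12\partial_x^2+\tfrac12\eta^2+\sigma-Q_\eta^2\ \ge\sigma,\qquad A=B-2Q_\eta^2 .$$
The lowest eigenvalue of $A$ is $\sigma-\frac32\eta^2$, with eigenfunction $Q_\eta^2$. For $\eta=1$ this gives the critical value $\sigma=3/2$, that is, $N_{cr}=8/\sqrt3$ [3]. We set $\epsilon=1-N/N_{cr}$.

**Lemma 1.** For $\eta$ near 1 there are a number $\lambda(\eta)$ and real functions $\phi_\eta,\chi_\eta$, all smooth in $(\eta,\sigma)$, such that
$$A\phi=\lambda\chi,\qquad B\chi=\phi,\qquad\langle\phi,\chi\rangle=1,\qquad\langle Q_\eta,\phi\rangle\neq0 .$$
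The functions and their derivatives are $O(e^{-|x|})$, and $\langle Au,u\rangle\gtrsim\|u\|^2$ for real $u\perp\chi$.

Put $\omega^2=\lambda(1)$, $c=-\lambda'(1)$ and $m=\langle Q,\phi_1\rangle$. Then $\omega^2>0$ for $N<N_{cr}$, and as $\epsilon\to0$,
$$\omega^2=c_0\epsilon+O(\epsilon^2),\qquad c=c_0+O(\epsilon),\qquad c_0=\frac{18}{\pi^2-6}.\tag{4}$$

*Proof.* Let $\lambda$ be the infimum of $\langle Au,u\rangle/\langle B^{-1}u,u\rangle$. It has the sign of $\sigma-\frac32\eta^2$. Since $BQ_\eta=\sigma Q_\eta$, the trial function $Q_\eta$ gives $\lambda\le\sigma(\sigma-\frac43\eta^2)<\sigma^2$.

Weinstein's inequality [14] states that $A-\sigma\ge0$ on $Q_\eta^\perp$, so the quotient is at least $\sigma^2$ there. By the min-max principle, $\lambda$ is a simple isolated eigenvalue, its eigenfunction is not orthogonal to $Q_\eta$, and the quotient is at least $\sigma^2$ on $\chi^\perp$. Coercivity follows, because $\|u\|_2^4\le\langle Bu,u\rangle\langle B^{-1}u,u\rangle$ gives
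$$\langle Bu,u\rangle\le\langle Au,u\rangle+\tfrac12\langle Bu,u\rangle+2\eta^4\langle B^{-1}u,u\rangle .$$
Smoothness follows from perturbation theory of a simple eigenvalue. The decay exponents of $BA\phi=\lambda\phi$ are $(\eta^2+2\sigma\pm2\sqrt\lambda)^{1/2}$, and their real parts exceed 1 for $\eta$ near 1.

The slope in Eq. (4) is known from the theory of transverse instabilities [15,16]. We derive it for completeness. At $\sigma=3/2$ and $\eta=1$ we have $\partial_\sigma\lambda=\|h\|_2^2/\langle h,B^{-1}h\rangle$, where $h=\mathrm{sech}^2x$ and $\|h\|_2^2=4/3$. With $D=\partial_x+\tanh x$,
$$2B=D^*D+3,\qquad DD^*=1-\partial_x^2,\qquad Dh=h'/2 .$$
The identity $3(D^*D+3)^{-1}=1-D^*(DD^*+3)^{-1}D$ then gives $\langle h,B^{-1}h\rangle=\frac23(1+I)$, where
$$I=\langle h,(4-\partial_x^2)^{-1}h\rangle=2\pi\int_0^\infty\frac{y^2\,dy}{(1+y^2)\sinh^2\pi y}=\frac{\pi^2}3-3 .$$
The last equality is Binet's formula for the trigamma function at 1. Thus $\partial_\sigma\lambda=6/(\pi^2-6)$. Since $\lambda$ vanishes on $\sigma=\frac32\eta^2$ and $\sigma=\frac32(1-\epsilon)^{-2}$, Eq. (4) follows. ∎

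To a soliton $S=e^{i\Theta}Q_\eta(x-X)$ we attach the vectors
$$U=e^{i\Theta}\phi_\eta(x-X),\qquad V=ie^{i\Theta}\chi_\eta(x-X),\qquad\Omega(U,V)=1 .$$
On an exact soliton, $\mathcal LU=\lambda V$ and $\mathcal LV=-U$. Hence $aU+pV$ solves Eq. (2) when $\dot a=p$ and $\dot p=-\lambda a$. For $\eta=1$ we say that this *asymmetry mode* has amplitude $\alpha$ if
$$\omega^{1/2}a+i\omega^{-1/2}p=\alpha e^{-i\omega t}.$$

## IV. Two soliton collisions

### A. Bogoliubov analysis

Let $0<N<N_{cr}$, $v>0$ and $|\theta|\le\pi$. Put $f(\zeta)=v^{-1}\sinh(v\zeta+i\theta/2)$. The two soliton solution [11,17] with unit amplitudes, velocities $\pm v$ and relative phase $\theta$ can be arranged as
$$q=2e^{i(1-v^2)t/2}\,\frac{(f'+if)e^{x}+(\bar f'+i\bar f)e^{-x}}{F},\qquad F=\cosh2x+2|f|^2+\cosh2vt,\tag{5}$$
with $f$ and $f'$ evaluated at $t+ix$. It satisfies $q(x,-t)=\overline{q(x,t)}$ and $q(-x,t;-\theta)=q(x,t;\theta)$. As $t\to-\infty$ it converges exponentially to the sum of the solitons
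$$S^{in}_\pm=e^{i[(1-v^2)t/2\mp(vx+\theta/2)-\arctan(1/v)]}\,\mathrm{sech}(x\pm vt\mp d),\qquad d=\tfrac12\log(1+v^{-2}).\tag{6}$$

Since $\cosh2vt=|f'|^2+v^2|f|^2$, we have $F\ge\sqrt2\,(|f|+|f'|)\cosh x$, and so $|q|^2\le8$. Every solution of Eq. (2) therefore obeys
$$\|w(t)\|_2\le e^{8|t-t'|}\|w(t')\|_2.\tag{7}$$

Let $W^{in}_\alpha$ be the sum of the modes of amplitude $\alpha=e^{i\vartheta}$ on the two solitons (6). For this state $z\simeq m\omega^{-1/2}\mathrm{Re}(\alpha e^{-i\omega t})$. Let $w_\alpha$ be the solution of Eq. (2) that approaches $W_\alpha^{in}$ exponentially as $t\to-\infty$. Section IV B shows that it exists, that it is unique, and that $H^1$ solutions grow at most polynomially.

On the outgoing solitons we read off $a_j=\Omega(w_\alpha,V_j)$ and $p_j=-\Omega(w_\alpha,U_j)$, and put
$$\alpha'=\lim_{t\to+\infty}\tfrac12e^{i\omega t}\sum_{j=\pm}\big(\omega^{1/2}a_j+i\omega^{-1/2}p_j\big).$$
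The outgoing modes contribute $m\omega^{-1/2}\mathrm{Re}(\alpha'e^{-i\omega t})$ to $z$. The amplification and its supremum are
$$R=|\alpha'|,\qquad\mathcal R(N)=\sup_{v,\theta,\vartheta}R .$$

Reference [9] starts from $w\propto q$ at a finite distance. That seed contains the mode and a remainder. At $N_{cr}$, the mode carries the fraction $m^2/2\sigma=3\pi^2/[8(\pi^2-6)]\approx0.96$ of its $z$. We seed and measure the mode alone, which makes $R$ independent of the starting distance.

By time reversal, $\tilde w_\beta(t)=\overline{w_{\bar\beta}(-t)}$ is the solution with outgoing amplitude $\beta$ on both solitons. Letting $t\to+\infty$ in the conserved quantity $\Omega(w_\alpha,\tilde w_\beta)$ shows that $\alpha'$ exists and that
$$\Omega(w_\alpha,\tilde w_\beta)=2\,\mathrm{Im}(\overline{\alpha'}\beta),\qquad R=\tfrac12\max_{|\beta|=1}\big|\Omega\big(w_\alpha(0),\overline{w_\beta(0)}\big)\big|.\tag{8}$$
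It is thus enough to follow the first half of the collision.

### B. Reduction to two oscillators

In this subsection $v\le v_0$, with $v_0$ arbitrary but fixed, and $s=15/8$. Constants are uniform as $v\to0$. Define
$$\rho=|f(t)|,\qquad L=\log\rho,\qquad g=\frac{f'(t)}{f(t)}=\nu-i\delta,\qquad b=\rho(0)=\frac{|\sin(\theta/2)|}v .$$
Explicitly,
$$\rho^2=b^2+\frac{\sinh^2vt}{v^2},\qquad\nu=\dot L,\qquad\delta=\frac{\sin\theta}{2v\rho^2}=\frac{v\sin\theta}{\cosh2vt-\cos\theta}.\tag{9}$$
We shall use $\rho\ge\max(b,|t|)$, $|\delta|\le b/\rho^2\le1/\rho$, and $\dot g=v^2-g^2=-f^{-2}$. Also $\int|\delta|\,dt=\pi-|\theta|$ for $\theta\ne0$, while $\delta=0$ for $\theta=0$.

**Lemma 2.** There is $\rho_0$ with the following property. For $\rho\ge\rho_0$ there are $S_\pm=e^{i\Theta_\pm}Q_{\eta_\pm}(x-X_\pm)$, with $\Theta_\pm=\gamma_\pm+\nu_\pm x$, such that
$$\eta_\pm=1\mp\delta,\qquad\nu_\pm=\pm\nu,\qquad X_\pm=\pm L+O(1),$$
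$$\|q-S_+-S_-\|_{W^{1,\infty}}\lesssim\rho^{-s},$$
$$|\dot\eta_j|+|\dot\nu_j|+|\dot X_j-\nu_j|+|\dot\gamma_j-\tfrac12(\eta_j^2-\nu_j^2)|\lesssim L\rho^{-2}.$$
Moreover $S_j(-t)=\overline{S_j(t)}$, and $S_j-S_j^{in}\to0$ exponentially as $t\to-\infty$.

*Proof.* Let $\ell=\rho\sqrt{1+|g|^2}$ and set
$$\eta_+X_+=\log2\ell,\qquad\gamma_+=\tfrac12(1-v^2)t+\arg[f(t)(g+i)] .$$
Define $S_-$ by $x\to-x$, $\theta\to-\theta$. The parameter estimates follow by differentiation, using $\dot g=O(\rho^{-2})$ and $g^2=v^2+O(\rho^{-2})$. The latter also gives $\nu\delta=O(\rho^{-2})$. The last two assertions follow from the same formulas.

For $|x|\ge4L$, both $q$ and $S_j$ are $O(\rho^{-2})$. For $|x|\le4L$, the function $y(x)=f(t+ix)/f(t)$ solves $y''=-v^2y$ with the same data at $x=0$ as $e^{igx}$. Hence $y=e^{igx}+O(L^2\rho^{-2})$, also after one differentiation.

Since $F=\cosh2x+2|f|^2+2|f'|^2-\cos(2vx+\theta)$, we get, up to relative errors $O(L^2\rho^{-2})$,
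$$f'+if\simeq f(t)(g+i)e^{igx},\qquad F\simeq\tfrac12e^{2x}+2\ell^2e^{2\delta x}+\tfrac12e^{-2x}.$$
Consider the term of Eq. (5) containing $e^x$. Dropping $\frac12e^{-2x}$ from $F$ changes it by at most $C\rho^{-1}e^x\min(1,\rho^{-2}e^{-2x})\lesssim\rho^{-2}$. What remains is
$$\Big(1-\frac{2\delta}{1+|g|^2}\Big)^{1/2}e^{i\Theta_+}\,\mathrm{sech}\,\eta_+(x-X_+).$$
The prefactor is $\eta_++O(\rho^{-2})$, because $\delta^2+|\delta||g|^2\lesssim\rho^{-2}$. The other term gives $S_-$.

Thus the error is $O(L^2\rho^{-2})$ in $L^\infty$. All $x$ derivatives of $q$ are uniformly bounded, since those of the numerator and denominator in Eq. (5) are $O(F)$. Interpolation gives the $W^{1,\infty}$ bound. ∎

Let $U_j,V_j$ be the vectors attached to $S_j$. Vectors on different solitons have overlaps $O(\rho^{-s})$. So for large $\rho_0$ there is a unique decomposition
$$w=\sum_j(a_jU_j+p_jV_j)+r,\qquad\Omega(r,U_j)=\Omega(r,V_j)=0 .$$

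**Lemma 3.** Let $\Lambda_\pm=\omega^2\pm c\delta$. For $\rho\ge\rho_0$ there is a quadratic form $\mathcal E(r)\asymp\|r\|^2$ such that solutions of Eq. (2) satisfy
$$|\dot a_j-p_j|+|\dot p_j+\Lambda_ja_j|\lesssim\rho^{-s}\|w\|,$$
$$|\dot{\mathcal E}|\lesssim\big(|\dot L|/L+|\delta|\big)\mathcal E+\rho^{-s}\|w\|^2 .$$

*Proof.* Let $H_0=-\frac12\partial_x^2+\sigma-P_{S_+}-P_{S_-}$. By Lemma 2, $H-H_0=O(\rho^{-s})$ as an operator on $H^1$. Also $\lambda(\eta_j)=\Lambda_j+O(\rho^{-2})$. Lemmas 1 and 2 therefore give, in $H^1$,
$$\mathcal LU_j=\Lambda_jV_j+O(\rho^{-s}),\qquad\mathcal LV_j=-U_j+O(\rho^{-s}).\tag{10}$$
Differentiate the orthogonality conditions using Eq. (3), and invert the Gram matrix. This yields the first estimate, together with $r_t+iH_0r=O(\rho^{-s}\|w\|)$ in $H^1$.

Choose smooth functions $\xi_\pm$ of $x/L$ with $\xi_+^2+\xi_-^2=1$ and $\xi_\pm=1$ for $\pm x\ge L/2$. Put $\mu_j=\frac12(\eta_j^2+\nu_j^2)$, $\hat\nu=\sum\nu_j\xi_j^2$, $\hat\mu=\sum\mu_j\xi_j^2$, and
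$$\mathcal E=\langle H_0r,r\rangle+\int\big[\hat\mu|r|^2-\hat\nu\,\mathrm{Im}(\bar rr_x)\big]dx .$$
Write $e^{-i\Theta_j}\xi_jr=u_j+iy_j$, and let $A_j,B_j$ be the operators of Sec. III for $S_j$. Then
$$\mathcal E=\sum_j\big[\langle A_ju_j,u_j\rangle+\langle B_jy_j,y_j\rangle\big]+O(L^{-2})\|r\|^2 .$$
Each $u_j$ is orthogonal to its $\chi$ up to $O(\rho^{-1/2})\|r\|$. So Lemma 1 gives $\mathcal E\asymp\|r\|^2$ for large $\rho_0$.

Let $\mathcal D=\partial_t+\hat\nu\partial_x-i\hat\mu$. The local mass and momentum identities give
$$\begin{aligned}\dot{\mathcal E}={}&\int\big[(\hat\mu_t+\tfrac14\hat\nu_{xxx})|r|^2+(\hat\mu_x-\hat\nu_t)\,\mathrm{Im}(\bar rr_x)-\hat\nu_x|r_x|^2\big]dx\\&-\sum_j\mathrm{Re}\int\big[4\bar S_j\,\mathcal DS_j\,|r|^2+2S_j\,\mathcal DS_j\,\bar r^2\big]dx+O(\rho^{-s}\|w\|^2).\end{aligned}$$
The coefficients in the first line are $O(|\nu|/L+|\delta|+\rho^{-2})$. In the second line,
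$$\mathcal DS_j=(\hat\nu-\nu_j)\partial_xS_j-i(\hat\mu-\mu_j)S_j+O(\rho^{-s}).$$
Where $\xi_j\ne1$ we have $|S_j|^2\lesssim1/\rho$, and elsewhere the first two terms vanish. Hence $S_j\mathcal DS_j=O\big((|\nu|+|\delta|)/\rho+\rho^{-s}\big)$, and the second estimate follows. ∎

To use these estimates when $\Lambda_j$ may vanish, choose $0<\tau\le\omega/2$ and define
$$k_j=\max(|\Lambda_j|^{1/2},\tau),\qquad Z_j=k_j^{1/2}a_j+ik_j^{-1/2}p_j,\qquad\mathcal N(w)^2=\mathcal E(r)+\sum_j|Z_j|^2 .$$
Then $\mathcal N(w)\lesssim\tau^{-1/2}\|w\|$ and $\|w\|\lesssim\tau^{-1/2}\mathcal N(w)$. Lemma 3 gives
$$\Big|\frac{d}{dt}\log\mathcal N\Big|\le\Gamma+C\Big(\frac{|\dot L|}L+|\delta|+\frac{\rho^{-s}}\tau\Big),\qquad\Gamma=\sum_j\frac{|\dot k_j|+|k_j^2-\Lambda_j|}{2k_j}.\tag{11}$$
All terms except $|\dot L|/L$ are integrable at infinity. So solutions grow at most polynomially in $t$. This also proves uniqueness of $w_\alpha$: an exponentially decaying solution has zero $\Omega$ product with every $H^1$ solution, and hence vanishes.

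Now let $W_\alpha=\sum_j(a_jU_j+\dot a_jV_j)$, where $a_j$ solves the oscillator equation
$$\ddot a_\pm+(\omega^2\pm c\,\delta(t))\,a_\pm=0\tag{12}$$
with amplitude $\alpha$ at $t=-\infty$. Given $\rho_1\ge\rho_0$, define $t_1\le0$ by $\rho(t_1)=\rho_*:=\max(\rho_1,b)$. Put
$$J=\rho_*^{1-s}/\tau,\qquad G=\exp\int_{-\infty}^{t_1}\Gamma\,dt .$$

**Lemma 4.** The solution $w_\alpha$ exists, and at $t=t_1$,
$$\mathcal N(W_\alpha)\le\sqrt2\,G,\qquad\mathcal N(w_\alpha-W_\alpha)\lesssim Je^{CJ}G .$$

*Proof.* For Eq. (12), inequality (11) holds with only $\Gamma$ on the right. This gives the first bound.

By Eq. (10), $\mathcal N(\mathcal LW_\alpha)\lesssim\tau^{-1}\rho^{-s}\mathcal N(W_\alpha)$. Define $w_\alpha-W_\alpha$ by the Duhamel integral from $-\infty$ with source $-\mathcal LW_\alpha$. By Eq. (11), its norm at $t_1$ is at most
$$Ce^{CJ}G\,\tau^{-1}\int_{-\infty}^{t_1}\big(L/\log\rho_*\big)^C\rho^{-s}\,dt .$$
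The integral is $O(\rho_*^{1-s})$ because $\rho\ge\max(\rho_*,|t|)$. The same estimate at earlier times gives exponential convergence as $t\to-\infty$. ∎

If $b\ge\rho_1$, then $t_1=0$. At this time $U_j$ is real and $V_j$ is imaginary, so for any $w$ and $w'$,
$$\Omega(w,\overline{w'})=-\sum_j\mathrm{Im}(Z_jZ_j')+\Omega(r,\overline{r'})+O\big(J\,\mathcal N(w)\mathcal N(w')\big).\tag{13}$$

### C. Collisions at a fixed norm

**Theorem 1.** Let $0<N<N_{cr}$.

(a) $\mathcal R(N)$ is finite, and it is bounded on compact subsets of $(0,N_{cr})$.

(b) At fixed $N$, as $v\to\infty$,
$$R=1+\frac{m^2}{\omega v}\sin2\vartheta+O(v^{-7/4}).$$
In particular $\mathcal R(N)>1$.

(c) At fixed $N$ and $\theta\ne0$, as $v\to0$,
$$R\to\Big|\cos\frac{c\,(\pi-|\theta|)}{2\omega}\Big| .$$

*Proof.* (a) Let $v\le16$. Take $\tau=\omega/2$, and take $\rho_1$ so large that $|c|/\rho_1\le\omega^2/2$. Then $k_j=\Lambda_j^{1/2}\asymp\omega$ is monotone for $t\le t_1$, so $G$ and $J$ are bounded. Lemma 4 bounds $w_\alpha(t_1)$. Since $|t_1|\le\rho_1$, Eqs. (7) and (8) bound $R$.

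Let $v\ge16$. Expanding the hyperbolic functions in Eq. (5) on each half line gives $\|q-S^{in}_+-S^{in}_-\|_\infty\lesssim e^{vt}$ for $t\le0$, uniformly in $v$. Hence $\|\mathcal LW^{in}_\alpha\|_2\lesssim\omega^{-1/2}e^{vt}$. Duhamel's formula and Eqs. (7) and (8) give
$$\|w_\alpha-W_\alpha^{in}\|_2\lesssim\omega^{-1/2}v^{-1}e^{vt}\quad(t\le0),\qquad R\lesssim1/\omega .\tag{14}$$
These constants remain uniform as $\epsilon\to0$.

(b) Let $S_\pm^0$ be the solitons (6) with the shifts $d$ and $\arctan(1/v)$ omitted. Equation (5) gives $q=S_+^0+S_-^0+O(1/v)$ uniformly. Let $Y_\alpha=\sum_jY_\alpha^j$ be the modes of amplitude $\alpha$ on the $S_j^0$, and put $t_v=v^{-3/4}$.

By Eq. (14), up to $O(v^{-2})$ in $L^2$, we have $w_\alpha=e^{-i/v}Y_\alpha$ at $-t_v$ and $\tilde w_\beta=e^{i/v}Y_\beta$ at $t_v$. Between these times,
$$i\mathcal L(e^{\pm i/v}Y_\beta)=\mathcal F_\beta+O(1/v),\qquad\mathcal F_\beta=\sum_j\big(P_{S^0_++S^0_-}-P_{S^0_j}\big)Y^j_\beta ,$$
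with $\|\mathcal F_\beta\|_2\lesssim e^{-v|t|}$. Thus $w_\alpha=Y_\alpha+O(1/v)$ there. Applying Eq. (3) to $w_\alpha$ and $e^{i/v}Y_\beta$ gives
$$\Omega(w_\alpha,\tilde w_\beta)=2\,\mathrm{Im}(\bar\alpha\beta)+\frac2v\sum_j\langle Y_\alpha^j,Y_\beta^j\rangle\Big|_{t=0}-\int_{-t_v}^{t_v}\langle Y_\alpha,\mathcal F_\beta\rangle\,dt+O(v^{-7/4}).$$
Terms of the integrand containing $e^{\pm2ivx}$ or $e^{\pm4ivx}$ are smaller than any power of $1/v$. The remaining terms are
$$\sum_j\int\Big[2|S^0_{-j}|^2\,\mathrm{Re}\big(Y_\alpha^j\overline{Y_\beta^j}\big)+4\,\mathrm{Re}\big(\overline{S_j^0}Y_\alpha^j\big)\,\mathrm{Re}\big(\overline{S_{-j}^0}Y_\beta^{-j}\big)\Big]dx .$$
We freeze the mode coefficients at $t=0$, at a cost $O(v^{-2})$, and change variables to $x\pm vt$. The first term then cancels the $2/v$ term above. The second contributes $4m^2\,\mathrm{Re}\,\alpha\,\mathrm{Re}\,\beta/(\omega v)$ to the time integral. By Eq. (8),
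$$\alpha'=\alpha+\frac{2im^2}{\omega v}\,\mathrm{Re}\,\alpha+O(v^{-7/4}),$$
which proves (b).

(c) Take $\tau$ and $\rho_1$ as in (a). Now $b\to\infty$, so $t_1=0$ and $J\to0$. Equation (12) reads
$$\dot Z_j=-ik_jZ_j+\frac{\dot k_j}{2k_j}\bar Z_j,\qquad k_\pm=\omega\pm\frac{c\delta}{2\omega}+O(\delta^2).$$
The integrals of $|\dot k_j|$ and $\delta^2$ tend to zero. Taking $\theta>0$ by symmetry, we find $Z_\pm(0)\to\alpha\exp[\mp ic(\pi-\theta)/4\omega]$. Lemma 4 and Eqs. (13) and (8) finish the proof. ∎

### D. Collisions near the critical norm

For small $\epsilon$ we have $c>0$ and $\omega\asymp\sqrt\epsilon$. One of the oscillators (12) is inverted whenever $c|\delta|>\omega^2$. Its accumulated growth exponent is
$$\Phi=\int_{-\infty}^\infty\Big(\frac{c\,v|\sin\theta|}{\cosh2vt-\cos\theta}-\omega^2\Big)_+^{1/2}dt .$$
For $\theta\neq0$, the peak value of $|\delta|$ is $\delta_0=v|\cot(\theta/2)|$.

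Let $K$ and $E$ be the complete elliptic integrals of modulus $\kappa$, and let $\kappa'=\sqrt{1-\kappa^2}$. Let $\kappa_*\approx0.9089$ be the unique root of $K=2E$.

**Theorem 2.** The following hold for sufficiently small $\epsilon>0$.

(a) For all $v$, $\theta$ and $\vartheta$, we have $\log R\le\Phi+C\epsilon^{-3/8}$.

(b) Fix $M>1$. If $1+M^{-1}\le c\delta_0/\omega^2\le M$ and $0<|\theta|\le\pi-M^{-1}$, then $\Phi\asymp\epsilon^{-1/2}$ and
$$R=e^{\Phi}\Big(|\cos(\vartheta-\vartheta_0)|+O(\epsilon^{1/24})\Big),$$
for some $\vartheta_0=\vartheta_0(N,v,\theta)$. The constants depend only on $M$.

(c) The maximal amplification is
$$\mathcal R(N)=\big(1+O(\epsilon^{1/24})\big)\exp\frac{C_*}{\sqrt\epsilon},\qquad C_*=\sqrt{\frac{18}{\pi^2-6}}\;\kappa_*'K(\kappa_*)\approx2.087 .\tag{15}$$

*Proof.* By symmetry take $\theta\ge0$, so that $\delta\ge0$ increases on $t\le0$. Choose $\tau=\omega^{4/3}$ and $\rho_1=\omega^{-3/4}$.

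(a) For $v\ge16$ use Eq. (14). For $v\le16$ we estimate the contributions to $\log G$.

- Each $k_j$ has at most two monotone pieces and lies between $\tau$ and a constant. So the terms $|\dot k_j|/2k_j$ contribute $O(|\log\omega|)$.
- The term $|k_j^2-\Lambda_j|/2k_j$ vanishes where $\Lambda_j\ge\tau^2$. In particular it vanishes for $j=+$.
- Where $\Lambda_-\le-\tau^2$, this term equals $|\Lambda_-|^{1/2}$ and contributes at most $\Phi/2$.
- Where $|\Lambda_-|\le\tau^2$, it is at most $\tau$. There $c\delta\ge\omega^2/2$, so this set has length $O(\omega^{-2})$, because $\int\delta\,dt\le\pi$.

Therefore $\log G\le\Phi/2+C\omega^{-2/3}$. Also $J\le\omega^{-4/3+21/32}\le\omega^{-3/4}$ and $|t_1|\le\omega^{-3/4}$. Lemma 4 and Eq. (7) give
$$\log\|w_\alpha(0)\|_2\le\Phi/2+C\omega^{-3/4},$$
and Eq. (8) proves (a).

(b) Here $v\lesssim\omega^2$ and $b=\cos(\theta/2)/\delta_0\asymp\omega^{-2}$. Hence $t_1=0$ and $J\asymp\omega^{5/12}$. In the variable $T=\omega^2t$, the equation for $a_-$ is
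$$a_{TT}=\omega^{-2}\Delta(T)\,a,\qquad\Delta=\frac{c\delta_0/\omega^2}{1+\sinh^2(uT)/(u\hat b)^2}-1,$$
where $u=v/\omega^2$ and $\hat b=\omega^2b$. The parameters range over a compact set once $u=0$ is included. Uniformly on this set, $\Delta(0)\ge1/M$, the function $\Delta$ has exactly one zero on $T<0$, this zero is simple, and $\Delta+1$ and its derivatives are $O((1+T^2)^{-1})$. In particular $\Phi\asymp1/\omega$.

We apply Olver's turning point theorem ([18], Ch. 11, Theorem 3.1) on $T\le0$. Let $\zeta$ be the Langer variable, defined by $\zeta\zeta_T^2=\Delta$ and vanishing at the turning point. The theorem gives two solutions approximated by
$$(\zeta/\Delta)^{1/4}\mathrm{Ai}(\omega^{-2/3}\zeta)\qquad\text{and}\qquad(\zeta/\Delta)^{1/4}\mathrm{Bi}(\omega^{-2/3}\zeta).$$
The errors in the solutions and their derivatives are $O(\omega)$ relative to the Airy envelopes, provided that
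$$|\Delta|^{-1/4}\big(|\Delta|^{-1/4}\big)_{TT}-\frac{5|\Delta|^{1/2}}{16|\zeta|^3}$$
has a uniformly bounded $L^1$ norm. The properties just listed ensure this.

Normalize both solutions to incoming amplitudes of unit modulus. By the Airy asymptotics, these amplitudes differ in phase by $\pi/2+O(\omega)$. At $t=0$ the Bi solution has $Z=e^{\Phi/2}(1+i+O(\omega))$, while the Ai solution is exponentially small. Let $e^{i\vartheta_0}$ be the incoming amplitude of the Bi solution. Then for $W_\alpha$,
$$Z_-(0)=e^{\Phi/2}\big[(1+i)\cos(\vartheta-\vartheta_0)+O(\omega)\big],\qquad Z_+(0)=O(1).\tag{16}$$
The second estimate holds because $k_+\asymp\omega$ is monotone.

It remains to compare $w_\alpha$ with $W_\alpha$. Near the turning point $|\dot\Lambda_-|\asymp\omega^4$. So the set $|\Lambda_-|\le\tau^2$ has length $O(\tau^2/\omega^4)$ and contributes only $O(1)$ to $\log G$. The weight $k_-$ falls from $\omega$ to $\tau$ and returns to order $\omega$. Hence $G\lesssim(\omega/\tau)e^{\Phi/2}$, and Lemma 4 gives
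$$\mathcal N(w_\alpha-W_\alpha)\big|_{t=0}\lesssim\omega^{5/12-1/3}e^{\Phi/2}=\omega^{1/12}e^{\Phi/2}.$$
For $\beta=e^{i\vartheta'}$, Eqs. (13) and (16) now yield
$$\Omega\big(w_\alpha(0),\overline{w_\beta(0)}\big)=-2e^\Phi\big[\cos(\vartheta-\vartheta_0)\cos(\vartheta'-\vartheta_0)+O(\omega^{1/12})\big].$$
Maximizing over $\vartheta'$ in Eq. (8) proves (b).

(c) If $\theta=0$ or $c\delta_0\le\omega^2$, then $\Phi=0$. Otherwise define $\kappa$ by $\kappa'^2=\omega^2/(c\delta_0)$. Equation (9) gives $\delta\le\delta_0/(1+t^2/b^2)$, and therefore
$$\Phi\le b\sqrt{c\delta_0}\int_{-\infty}^\infty\Big(\frac1{1+y^2}-\kappa'^2\Big)_+^{1/2}dy=\frac{2c}\omega\cos\frac\theta2\;\kappa'(K-E).\tag{17}$$
The integral is evaluated by the substitution $y=(\kappa/\kappa')\cos\varphi$. Equality is approached as $\theta\to0$ at fixed $\delta_0$.

The function $\kappa'(K-E)$ vanishes at both ends of $(0,1)$, and its derivative is $(\kappa/\kappa')(2E-K)$. Since $2E-K$ is decreasing, the maximum is at $\kappa_*$. With Eq. (4),
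$$\Phi_*:=\sup_{v,\theta}\Phi=\frac c\omega\,\kappa_*'K(\kappa_*)=\frac{C_*}{\sqrt\epsilon}+O(\sqrt\epsilon).$$

If $\Phi\le\Phi_*/2$, part (a) gives $R\le e^{\Phi_*}$. If $\Phi>\Phi_*/2$, Eq. (17) forces $\cos(\theta/2)>1/2$ and keeps $\kappa$ away from 0 and 1. Then (b) applies with an absolute constant $M$, and the upper bound in Eq. (15) follows. For the lower bound, apply (b) with $\kappa=\kappa_*$ and $\vartheta=\vartheta_0$, and let $\theta\to0$. ∎

### E. Comparison with the variational approximation

In our units, the variational equation of [9] is
$$\ddot z+\sigma\Big(\sigma-\tfrac12\int|q|^4dx\Big)z=0 .$$
Its asymptotic squared frequency $\sigma(\sigma-\frac43)$ is the upper bound for $\omega^2$ found in the proof of Lemma 1.

This ansatz assigns the same $z$ to both solitons, so it misses the exchange of particles. For the collisions of Theorem 2(b), Lemma 2 gives
$$\int|q|^4dx=\tfrac43(\eta_+^3+\eta_-^3)+O(\rho^{-s})=\tfrac83+O(\rho^{-s}),$$
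in which the terms linear in $\delta$ cancel. Suppose the integral is rescaled to match the true $N_{cr}$, as in [9]. Gronwall's inequality then gives a variational amplification $1+O(b^{1-s}/\omega)=1+O(\epsilon^{3/8})$. The Bogoliubov amplification of the same collisions, maximized over $\vartheta$, is exponentially large. Each soliton needs its own asymmetry variable, as in Eq. (12).

### F. Results and conclusions

The amplification has no sharp threshold at $N_{cr}/2$. By Theorem 1, collisions can amplify the asymmetry mode at every norm $0<N<N_{cr}$, and the largest gain is locally bounded throughout this range. The onset reported in [9] is a crossover in the size of the gain at a fixed velocity.

The gain diverges at $N_{cr}$ according to Eq. (15). In the slow collisions of Theorem 2(b), it is produced while one soliton is supercritical. To leading order, such an interval occurs when
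$$N+4v_{\rm lab}|\cot(\theta/2)|>N_{cr},$$
where $v_{\rm lab}$ is the velocity in Eq. (1). The supremum is approached by slow, almost in-phase collisions with $v|\cot(\theta/2)|\simeq\epsilon/\kappa_*'^2\approx5.75\,\epsilon$. Theorems 1(b), 1(c) and 2(b) give explicit formulas for the sensitivity to the phases.

These statements concern the Bogoliubov equation, which governs the limit of a vanishing initial perturbation. We have not treated the nonlinear saturation of a finite perturbation.
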